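\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\z}{\mathbf z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lto}{\rightsquigarrow}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\spin}{sp}

\begin{document}

\title{The maximal thickness of a surface in a closed hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every closed hyperbolic 3-manifold, the thickest convex core of an immersed quasi-Fuchsian surface of genus at most $g$ has thickness $g^{(2+o(1))g}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\HH^3/\Gamma$ be a closed orientable hyperbolic 3-manifold. The group $\Gamma$ has many surface subgroups \cite{KM1}, and each is either quasi-Fuchsian or a virtual fiber \cite{Th,Bo}. In a given genus there are only finitely many up to conjugacy, so a quasi-Fuchsian surface can imitate a fiber only over a limited distance. We determine how this distance grows with the genus.

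Surface groups will always be groups of closed orientable surfaces. The \emph{thickness} $t(G)$ of a quasi-Fuchsian group $G$ is the distance between the two boundary components of its convex core $\Core(G)$, and is zero if $G$ is Fuchsian. Put
$$T_M(g)=\sup\{t(G): G<\Gamma \text{ is quasi-Fuchsian of genus at most } g\}.$$
Masters \cite{Ma} proved that $T_M(g)\to\infty$ if $M$ is virtually fibered.

\begin{thm}\label{main}
For every closed hyperbolic 3-manifold $M$ there is a constant $C$ such that, for each $\epsilon>0$ and all sufficiently large $g$,
$$g^{(2-\epsilon)g}\le T_M(g)\le (Cg)^{2g}.$$
In particular, $\log T_M(g)\sim 2g\log g$.
\end{thm}

\noindent\textit{Remarks:}

\noindent 1. By Agol's theorem \cite{Ag}, Masters' result applies to every closed $M$. Rao \cite{Ra} has since shown that any genus two quasi-Fuchsian group has a finite-index subgroup which is nearly conformally conjugate into $\Gamma$. Neither result gives a rate of growth.

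\smallskip
\noindent 2. Kahn and Markovic \cite{KM2} showed that the number of conjugacy classes of surface subgroups of genus at most $g$ lies between $(cg)^{2g}$ and $(Cg)^{2g}$. Our upper bound follows quickly from their count and the pigeonhole argument behind the covering theorem \cite{Th,Can}. The substance of Theorem \ref{main} is the lower bound.

\smallskip
\noindent 3. We do not know whether $T_M(g)\ge(cg)^{2g}$ for some $c>0$.

\medskip
\noindent\textbf{Outline of proof}

Think of a finite cover of a fiber as the memory of a computer, updated by the monodromy. In genus $g$ there are about $g^{2g}$ states, and we want a counter which uses nearly all of this capacity. We cannot control a given monodromy, so we construct other fibrations, on a finite cover of $M$. Their fibers consist mostly of $n$ parallel copies of a surface transverse to the suspension flow, and the monodromy shifts these copies like the cells of a tape. The main step, Proposition \ref{realize}, prescribes what happens to a cell at the end of the tape, at a cost in genus which is independent of $n$. Sections 3 and 4 prepare its proof.

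In the final section we program the counter, and reglue one sheet of the resulting cover with a shift in time. The shift is harmless while the counter runs, but afterwards it prevents the surface from being a virtual fiber.

Our transverse surfaces are variants of the cut-and-cross-join surfaces of \cite{CLR,Ma}. Producing a quotient by building a complex and embedding it in a finite cover is the strategy of Sun's work on virtual domination \cite{Su}.

\section{General facts about convex cores}

The letter $C$ denotes a constant depending only on $M$, whose value may change. Since $M$ has positive injectivity radius, an essential loop of length $D$ in a cover of $M$ lies within $CD$ of its geodesic representative.

\begin{pro}\label{upper}
$T_M(g)\le(Cg)^{2g}$.
\end{pro}

\begin{proof}
Let $G<\Gamma$ be quasi-Fuchsian of genus $g$. A pleated surface which is a homotopy equivalence to $\HH^3/G$ has injectivity radius at least that of $M$, and so has diameter at most $Cg$. Choose an essential simple curve of length at most $Cg$ on each component of $\partial\Core(G)$, and join the two curves by a path in the curve graph. Consecutive curves are realized by a common pleated surface. We get a chain of pleated surfaces, each meeting the next, which begins and ends within $Cg$ of the two boundary components.

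By \cite[Lemmas 2.1 and 2.2]{KM2}, each surface has a triangulation of bounded degree with at most $Cg$ edges, all much shorter than the injectivity radius, and there are at most $(Cg)^{2g}$ such triangulations. Fix a fine finite net in $M$, label each vertex by a net point near its image, and choose a root vertex. There are at most $(Cg)^{2g}$ possibilities for these data. They determine the homotopy class of the map to $M$, based at the label of the root.

Lift this base point to $\HH^3/G$, next to the root. If two surfaces have the same data, their base points determine the same subgroup of $\pi_1M$. So these points differ by a deck transformation of $\HH^3/G\to M$, and are equally far from $\partial\Core(G)$. Along the chain this distance starts below $Cg$, changes in steps of at most $Cg$, and reaches $t(G)/2-Cg$. Hence $t(G)\le Cg\,(Cg)^{2g}$.
\end{proof}

\begin{lem}[Quasi-Fuchsian criterion]\label{qf}
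If $G$ is a surface group and $G<\Lambda<\Gamma$, with both indices infinite, then $G$ is quasi-Fuchsian.
\end{lem}

\begin{proof}
Otherwise a finite-index subgroup $G'$ of $G$ is normal in a finite-index subgroup $\Gamma'$ of $\Gamma$, with quotient $\Z$. But $(\Lambda\cap\Gamma')/G'$ is then trivial or of finite index in $\Z$.
\end{proof}

\begin{lem}[Thickness criterion]\label{thick}
Let $G<\Gamma$ be quasi-Fuchsian, and let $\Phi$ be an $A$-Lipschitz function on $\HH^3/G$. Suppose that each of the levels $\Phi=a$ and $\Phi=b$ contains a closed surface whose inclusion is a homotopy equivalence, and all of whose points lie on essential loops of length at most $D$. Then $t(G)\ge|b-a|/A-CD$.
\end{lem}

\begin{proof}
Extend a shortest segment across $\Core(G)$ by two outward normal rays. Both surfaces separate the ends of $\HH^3/G$, so both meet this line, and they do so within $CD$ of the core.
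\end{proof}

\section{Immersions in the fiber: caps and tracks}

It suffices to prove the lower bound for a finite cover of $M$. By \cite{Ag} we may assume that
$$M=F\times\R/\,(x,s)\sim(fx,s-1),$$
with $f$ pseudo-Anosov. Give $F$ the flat structure in which $f$ expands horizontal leaves and contracts vertical leaves by a factor $\lambda>1$. A singular leaf includes all its prongs. Each leaf contains at most one singularity, and each half-leaf is dense. The same holds in connected finite covers of $F$, and in a component $\wh F$ of the orientation cover of the foliations.

Passing to further covers, we assume that $H_1(\wh F)\to H_1(F)$ is onto, that $f$ preserves a spin structure, and that $f$ fixes a regular point $p$ together with orientations of the vertical leaf $\ell$ and horizontal leaf $\ell'$ through $p$.

Immersions into $F$ preserve orientation, and covers may be disconnected. A \emph{half-plane} is one side of a complete geodesic in the universal cover of $F$, or an embedded copy of such a region in another cover.

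\subsection{Caps}

An oriented immersed closed curve is \emph{good} if it lifts to an essential simple closed curve in some cover of $F$. A finite collection of good curves \emph{bounds} if it is the oriented boundary of a compact immersed surface. Let $\spin(\gamma)\in\Z/2$ be one plus the value of the spin structure on the tangent lift of $\gamma$, and extend this additively to collections. For embedded multicurves in an immersed surface, $\spin$ depends only on the mod 2 homology class, and is a quadratic refinement of the intersection form \cite{Jo}.

Calegari \cite{Cal} proved that a null-homologous geodesic bounds after it is replaced by a multiple. We cannot afford multiples. The argument below is in the spirit of the cobordism computation in \cite{LM}.

\begin{lem}\label{cap}
(a) A good curve $\gamma$ and its reverse $\bar\gamma$ together bound a connected surface of positive genus.

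(b) A null-homologous collection of good curves with $\spin=0$ bounds.
\end{lem}

\begin{proof}
In this proof $F$ has a hyperbolic metric. A compact immersed surface with good boundary becomes a cover of $F$ when funnels are attached, so it embeds in a finite cover \cite{Sc}. Apply this to a collar of $\gamma$. If $\gamma$ separates, pass to a double cover which is nontrivial on both sides. Cutting along $\gamma$ gives (a).

Let $\mathcal C$ be the free abelian group on good curves, modulo the collections which bound. If a collection bounds then so does its reverse: take the complement in a finite cover. By gluing on such complements, we see that a collection with class zero in $\mathcal C$ bounds. Homotopic good curves have the same class, since in their annular cover both are disjoint from a third. So each nontrivial conjugacy class $g$ in $\pi=\pi_1F$ has a class $[g]\in\mathcal C$.

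Consider collections of curves with curvature less than $1/2$; these are good. Where two strands coincide, with the same orientation, we may \emph{switch} them by exchanging their continuations. We claim that two switches leave the class unchanged. Let the strands be $a,a'$ and $b,b'$. Take a long geodesic arc from the first switching point to the second, meeting the strands nearly orthogonally on their right. Attach two bands along this arc to a collar of the curves, one from $a$ to $b$ and one from $a'$ to $b'$. Normal rays from distinct points diverge in the annular covers, so the new boundary is good when the arc is long. The switched collection gives the same new boundary if its strands are paired in the other way. This proves the claim. Applying it to disjoint unions, we see that all switches change the class by the same element $\varepsilon$, and that $2\varepsilon=0$. A switch changes the number of components by one, so $\spin(\varepsilon)=1$.

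It remains to show that $g\mapsto[g]$ is a homomorphism modulo $\varepsilon$. Choose $\zeta\in\partial\HH^2$ with trivial stabilizer, and elements $T_N\in\pi$ such that $T_N^{\pm1}o\to\zeta$ for $o\in\HH^2$. For $x\ne1$, let $\Psi(x)$ be the sequence $[xT_N]$ in $\mathcal C/\varepsilon$, with finitely many terms ignored. For large $N$ the curves $xT_N$ and $yT_N$ nearly coincide along part of $T_N$, and a switch there produces $xT_NyT_N$.

If $a\zeta,b\zeta,c\zeta,d\zeta$ are distinct and in cyclic order, then $bT_Na^{-1}$, $dT_Nc^{-1}$ and the inverse of their product bound an immersed pair of pants. Therefore
$$\Psi(a^{-1}b)-\Psi(c^{-1}b)=\Psi(a^{-1}d)-\Psi(c^{-1}d).$$
The orbit of $\zeta$ meets both arcs between $a\zeta$ and $c\zeta$, so the left side is independent of $b\ne a,c$. Thus $\psi(x)=\Psi(xb)-\Psi(b)$ is independent of $b$, and is a homomorphism. Given $g\neq1$, choose $a\zeta$ and $b\zeta$ close together, away from the fixed points of $g$, and in the order for which $g$, $bT_Na^{-1}$ and the inverse of their product bound a pair of pants. Then
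$$[g]=\Psi(a^{-1}gb)-\Psi(a^{-1}b)=\psi(g)\pmod\varepsilon.$$
So a null-homologous collection has class $0$ or $\varepsilon$, and $\spin$ distinguishes these.
\end{proof}

\subsection{Tracks}

Fix a closed nonsingular geodesic $c$ for the flat structure \cite{Msr}.

\begin{lem}\label{cell}
After replacing $f$ by a power, there is, for arbitrarily large $m$, a compact connected immersed surface $P$ with these properties.
\begin{enumerate}
\item $\partial P$ consists of the \emph{past cuff} $c\cup\bar c$ and the \emph{future cuff} $f^{-1}(c\cup\bar c)$.
\item The interior of $P$ contains a surface $Y$ of genus $m$ with one boundary curve, and $|\chi(P)|\le2m+C$.
\item A vertical leaf of $P$ which meets the future cuff meets it only once, has bounded length, and misses a fixed neighborhood of $Y$. The same holds for horizontal leaves and the past cuff.
\end{enumerate}
\end{lem}

\begin{proof}
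Let $A$ be the annular cover of $c$, cut open along $c$. The ends of the vertical leaves issuing from $\partial A$ form a compact set at infinity, disjoint from the corresponding set for horizontal leaves. Cover the first set by finitely many small disjoint half-planes $V_i$ bounded by nonsingular horizontal leaves. The vertical leaves from $\partial A$ enter $V_i$ through a compact segment, which is the base of a flat rectangle $\Delta_i\subset V_i$. Choose $V_i'$ and $\Delta'_i$ likewise for horizontal leaves.

For each $i$ choose a different nonsingular vertical leaf crossing $c$. Cut off its two ends by half-planes $W_i^\pm$ with horizontal boundary, disjoint from one another and from the $V'_j$. A thin flat rectangle about this leaf runs from $\partial W_i^-$ across $c$ to $\partial W_i^+$. For large $N$ the long thin rectangle $f^{-N}\Delta_i$ passes lengthwise through this one in $F$, say from the side of $W_i^-$ as we move away from its base. Remove $W_i^-$ from $A$, remove from $f^{-N}V_i\subset f^{-N}A$ the half-plane beyond the corresponding horizontal leaf, and glue the two boundaries. Make the symmetric gluings for the $V_i'\subset A$.

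Now every vertical leaf from $f^{-N}\partial A$ runs to $\partial A$, and every horizontal leaf from $\partial A$ runs to $f^{-N}\partial A$, within a compact set. Any half-plane contains a translate of the complement of any other, so further gluings away from this set make the surface connected. Cut off the funnels outside the set, and replace $f$ by $f^N$. The new boundary curves satisfy the hypotheses of Lemma \ref{cap}(b), since the cuffs do. Cap them off, inserting along one of them a long chain of surfaces from Lemma \ref{cap}(a). Take $Y$ to carry the genus of this chain.
\end{proof}

Let $P_j$, for $j\in\Z$, be $P$ with its immersion composed with $f^{-j}$. Glue these surfaces along their cuffs to form $\wt\Sigma$. The pieces are convex, so $\wt\Sigma$ embeds in the cover $F_\Sigma$ with the same fundamental group. The shift $P_j\to P_{j-1}$ extends to a lift of $f$, which we also call $f$. We regard $Y$ as a subset of $P_0$.

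Choose a \emph{time function} on $\wt\Sigma$ which decreases by one under the shift, vanishes on $Y$, and is within $1/2$ of $j$ on $P_j$. Its graph descends to a closed immersed surface $\Sigma$ in $M$, transverse to the suspension flow, with $\chi(\Sigma)=\chi(P)$. We call $\Sigma$ a \emph{track}.

\begin{lem}\label{block}
There is a compact surface $B\subset F_\Sigma$, containing $Y$ in its interior and missing $P_j$ for $j>0$, with these properties.
\begin{enumerate}
\item $\partial B$ consists of segments of nonsingular vertical leaves, and horizontal segments called \emph{gates}. The vertical leaves of $B$ are finite trees which end on gates.
\item Each gate $J$ and the outward vertical rays from its endpoints bound a simply connected region $H_J$. These regions miss $\wt\Sigma$, the interior of $B$, and one another.
\item The images of $B\cup\bigcup H_J$ under the powers of $f$ are disjoint.
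\end{enumerate}
There is a similar surface $B'$ for horizontal leaves, missing $P_j$ for $j<0$. The set $B\cup\bigcup H_J$ meets its horizontal analogue only in $\wt\Sigma$.
\end{lem}

\begin{proof}
Take a vertical leaf of $P_0$ which passes near $Y$. It is compact, since $P_0$ is a proper subsurface of a finite cover. By Lemma \ref{cell}(3) its ends lie on the past cuff, and they continue through $P_{-1},P_{-2},\dots$ without turning back or approaching another copy of $Y$. The lengths in $P_j$ are $O(\lambda^j)$, so each end leaves $\wt\Sigma$ after a finite distance.

In the universal cover, the cuffs crossed by such an end bound nested half-planes, and their slopes tend to zero. The intersection of these half-planes is a half-plane with horizontal boundary, disjoint from the lift of $\wt\Sigma$. The leaf enters it and never leaves. Two such half-planes are equal or disjoint, and are disjoint from those arising from horizontal leaves. They embed in $F_\Sigma$ because there are no closed horizontal geodesics.

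Truncate the leaves at a fixed small distance inside these half-planes. Each truncated leaf has a neighborhood which is a union of truncated leaves. Let $B$ be a finite union of such neighborhoods covering $Y$, with generic sides. For the disjointness statements, note that a vertical leaf from $\wt\Sigma$ can enter $H_J$ only through $J$, and that no vertical leaf passes near two copies of $Y$.
\end{proof}

We call $B$ and $B'$ the \emph{blocks} of the track.

\section{Cutting and stacking squares}

Let $K$ be a group and $I\subset\Z K$ its augmentation ideal. A \emph{square} $s=[a_0,a_1]\times[b_0,b_1]$ is the array of four \emph{labels} $a_ib_j\in K$, with $i=0$ at the bottom and $j=0$ on the left. Its \emph{height} is $a_1a_0^{-1}$ and its \emph{width} is $b_0^{-1}b_1$. Its \emph{class} is
$$(a_1-a_0)\otimes(b_1-b_0)\in I\otimes_KI,$$
and $\partial s=(a_1-a_0)(b_1-b_0)$ is the image of the class in $\Z K$.

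A square of width $1$ is a \emph{vertical edge}, written $[a_0,a_1]$ in terms of its labels. A \emph{vertical cycle} is a family $[a_0,a_1],[a_1,a_2],\dots,[a_l,a_0]$. Horizontal edges and cycles are defined likewise. Finite families of squares, with multiplicity, are written additively.

A sequence in $K$ from $b_0$ to $b_1$ \emph{cuts} $s$ into a row of pieces. A sequence from $a_0$ to $a_1$ expresses $s$ as a \emph{stack} of pieces. We allow a vertical edge to be an empty row, and a horizontal edge to be an empty stack. The abelian group generated by squares, modulo cutting and stacking, is $I\otimes_KI$.

Write $\z\to\z'$ if the squares of $\z$ can be cut into pieces which can be stacked to form $\z'$, subject to the following condition. Each piece has a \emph{row address} and a \emph{stack address}, binary strings of fixed lengths. These increase strictly, in lexicographic order, along each row and each stack respectively. For each digit of either address, the pieces having a $1$ in that digit must have total $\partial$ equal to zero.

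This relation is additive, and it is transitive. Indeed, if $\z\to\z'\to\z''$, each square of $\z'$ is divided into a grid. Use the grid squares as pieces, concatenating row addresses in the order of the two moves and stack addresses in the opposite order. The digit conditions hold because $\partial$ is additive under subdivision.

For example, we may cut several squares \emph{in parallel} into $l$ pieces each, provided that for each $i\ge2$ the $i$th pieces have total $\partial$ zero. Vertical edges may be deleted, duplicated and stacked. Transposing all arrays and inverting all labels reverses the arrow; we call this \emph{duality}.

\begin{lem}\label{squares}
Let $\A$ be a finite union of vertical cycles whose heights generate $K$, and $\A'$ a finite union of horizontal cycles whose widths generate $K$.

(a) If $\z$ and $\z'$ have the same class, then $\z+\A\to\z'+\A'$.

(b) Given $e\in\A$, $e'\in\A'$ and $q\in K$, we have $2\A\to2\A'$ in such a way that some piece has bottom left label $q$ and lies in copies of $e$ and $e'$.
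\end{lem}

\begin{proof}
Write $\z\lto\z'$ if $\z+\mathbf v\to\z'+\mathbf h$ for some families $\mathbf v$ of vertical edges and $\mathbf h$ of horizontal edges. This relation is also additive and transitive. Let $s^h$ and $s^v$ be the left-right and top-bottom reflections of $s$.

Suppose $s$ is the row $s_1|s_2$. Cut $s$ in this way, and in parallel cut the left edge of $s_2$ as $s_2|s_2^h$. This gives
\begin{equation}\label{cut}
s\lto s_1+s_2+(s_2+s_2^h),\qquad\text{and in particular}\qquad s\lto s+(s+s^h).
\end{equation}
Cutting an edge and its reflection in parallel gives $0\lto\mathbf q$, where $\mathbf q=s+s^h+s^v+s^{hv}$. Dually, $\mathbf q\lto0$. Hence
$$0\lto\mathbf q\lto\mathbf q+s+s^h\lto s+s^h\lto\mathbf q\lto0,$$
where the fourth arrow is the result of the first three applied to $s^v$. Now \eqref{cut} gives $s\lto s_1+s_2$. Conversely,
$$s_1+s_2\lto s_1+s_2+s+s^h\lto s_1+s_2+s+s_2^h+s_1^h\lto s.$$
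With the dual statements, this shows that $\z\lto\z'$ whenever the classes agree.

It remains to supply $\mathbf v$ and dispose of $\mathbf h$. Cut the edges of a vertical cycle with vertices $a_i$ in parallel, using the sequence $1,b,b,1$. Then stack all the first pieces, and in parallel all the third pieces. The result is the translate of the cycle by $b$, and two horizontal edges between $a_0$ and $a_0b$.

The heights in $\A$ generate $K$ as a monoid, since they occur in cycles. So by translating and stacking we can produce any vertical edge from $\A$, with some horizontal edges left over. Do this once to produce the cycles $Z(y)=[1,y]+[y,1]$, for the finitely many heights $y$. We obtain $Z(wy)$ by stacking $Z(y)$ with the translate of $Z(w)$ by $y$, and this leaves over only horizontal edges between $1$ and $y$. Every vertical edge is a stack of two edges from cycles $Z(w)$, and equal horizontal edges can be merged. Thus there is one finite family $\mathbf h_0$ such that $\A\to\mathbf v+\mathbf h_0$ for every $\mathbf v$. Dually, there is $\mathbf v_0$ such that $\mathbf v_0+\mathbf h\to\A'$ for every $\mathbf h$. So
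\begin{equation}\label{elim}
\z+\A\to\z+\mathbf v+\mathbf v_0+\mathbf h_0\to\z'+\mathbf h+\mathbf v_0+\mathbf h_0\to\z'+\A'.
\end{equation}

For (b), let the cycles containing $e$ and $e'$ have vertices $a_i$ and $b_j$, starting with these edges, and write $q=a_0gb_0$. Translate the first cycle by $gb_0$ and cut it into the squares $[a_i,a_{i+1}]\times[gb_j,gb_{j+1}]$. Stack these to form a translate of the second cycle, and translate back. This gives $\A\lto\A'$, with the square $i=j=0$ undivided. Now apply \eqref{elim}.
\end{proof}

\section{Quotients of bundle groups: prescribing the monodromy}

For $0\le\theta\le r$ take six generators $u_\theta,\alpha_\theta,a_\theta,b_\theta,a'_\theta,b'_\theta$, said to have \emph{index} $\theta$, and put
$$W_\theta=[u_\theta,\alpha_\theta][a_\theta,b_\theta][a'_\theta,b'_\theta].$$
A \emph{cell group} $\Pi$ has these generators, further generators $s_1,\dots,s_{2h}$, and relators $R_\theta W_\theta$ for $0\le\theta\le r$. Here $R_0=[s_1,s_2]\cdots[s_{2h-1},s_{2h}]$, and the other $R_\theta$ are words in the $s_i$ and the generators of index $0$.

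\begin{pro}\label{realize}
For arbitrarily large $h$ there is a cell group $\Pi$ with the following property. Let $K$ be generated by elements $g_1,\dots,g_m$ and the image of a homomorphism $\iota:\Pi\to K$. Let $\beta$ be an automorphism of $K$ such that $\iota$ and $\beta\iota$ agree on $H_1$ and $H_2$. Then there are a finite cover $N$ of $M$ and integers $k,C_N>0$ such that, for every $n\ge k$, the group $\pi_1N$ surjects onto
$$Q_n=\langle K,\tau\mid \tau^n\iota(w)\tau^{-n}=\beta\iota(w)\ \ (w\in\Pi),\quad \tau^kg_i\tau^{-k}=\beta(g_i)\rangle .$$
The exponent sum of $\tau$ pulls back to a fibered class on $N$, whose fiber has $|\chi|\le(2h+C)n+C_N$.
\end{pro}

Recall that $C$ depends only on $M$. The proof occupies this section.

\subsection{Balanced labellings}

A \emph{track over} a group $K$ is a track with a homomorphism $\pi_1(Y/\partial Y)\to K$. We view this as a principal $K$-bundle $E$ over $F_\Sigma$, trivialized outside $Y$. Fix one track in which $Y$ is a one-holed torus. A \emph{mirror pair} for $a\in K$ consists of two copies of this track, in which one generator of the torus maps to $a$ and to $a^{-1}$ respectively, and the other maps to $1$.

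The singular vertical leaves cut the block $B$ into rectangles called \emph{strips}. Orient the leaves of each strip $e$ by lifting it to $\wh F$, and let the \emph{height} $y_e\in K$ be the holonomy from bottom to top. Cutting $B$ along one leaf in each strip leaves discs, so the heights generate the image of $\pi_1Y$. Corresponding strips of a mirror pair have inverse heights.

A vertical leaf of a strip is \emph{marked} if it maps into $\ell$, preserving orientation. Marked leaves are dense. A \emph{labelling} of a finite family of tracks consists of finitely many marked leaves, and a section of $E$ over their complement in the blocks which is trivial on the vertical sides. The chosen leaves cut the gates into arcs, and the section gives each arc a label in $K$. The four labels adjacent to a chosen leaf form a square.

A gate arc with label $q\ne1$ has both endpoints on $\ell$. Orient it as part of $\partial B$ and close it up along $\ell$, to get a class in $H_1(F)$. The labelling is \emph{balanced} if, for each $q\ne1$, the classes of the arcs labelled $q$ sum to zero. It is \emph{ample} if further marked leaves can be chosen, without changing the section, so that their squares form vertical cycles using every strip. We can then add any number of copies of these cycles.

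Horizontal labellings are defined in the same way from $B'$ and $\ell'$, except that labels are the inverses of the values of the section. Each horizontal strip $e'$ then has a \emph{width} $x_{e'}$.

\begin{lem}\label{balance}
For arbitrarily large $h$ there are a cell group $\Pi$ and a family of tracks over $\Pi$, whose holonomies generate $\Pi$ and whose total $|\chi|$ is at most $2h+C$, with ample balanced labellings in both directions. A mirror pair over $\Z$ also has such labellings.
\end{lem}

We call the tracks of this family the \emph{storage tracks}.

\begin{proof}
Fix a segment $\sigma\subset\ell$ about $p$, lifted to $\wh F$. The first-return segments of the horizontal flow to $\sigma$ fall into finitely many parallel families, or \emph{types}. Closing them up along $\sigma$ gives classes $\kappa_\mu$, one for each type $\mu$, which generate $H_1(\wh F)$ and hence $H_1(F)$. The vertical labelling will use the relation of index $1$ and one further relation for each type. The horizontal labelling uses other indices in the same way. Thus $r$ depends only on $M$. We impose the relations of positive index as we go.

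Take a \emph{main} track with $Y$ of genus $h+3$, carrying the surface group with relator $R_0W_0$, and a mirror pair for each generator of positive index. Call a collection of strips, with multiplicities, \emph{symmetric} if corresponding strips of each mirror pair occur equally often. For $\theta\geq1$, the word $W_\theta$ is a product of the heights of a symmetric collection of mirror strips: express each generator as a product of heights, and use the corresponding strips for its inverse.

Let $R_1$ be the product of the heights of all strips of the main track. Consider the Cayley graph with edges $q\to y_eq$. The relator $R_1W_1$, and the pairs of corresponding mirror strips, give directed \emph{basic cycles}. Each is symmetric, and together they use every strip.

For large $j$, choose all the marked leaves whose midpoints are sent into $\sigma$ by $f^j$. They cut the blocks into neighborhoods of the vertical sides, neighborhoods of the singular leaves, and rectangles which we call \emph{tiles}. Each tile has a type. By minimality, the number of tiles of each type in each strip tends to infinity with $j$.

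The neighborhoods of vertical sides have label $1$. On each singular leaf fix the section with value $1$ at a chosen end, making the same choices on mirror tracks. Sum over the gate arcs adjacent to singular leaves to form
$$D=\sum \text{label}\otimes f^j_*(\text{class}).$$
The labels do not depend on $j$. The images of these arcs under $f^j$ have bounded length and end in a bounded segment of $\ell$. So, passing to a subsequence, we may assume that every term of $D$ is independent of $j$. Each neighborhood is a disc, so its classes sum to zero.

A tile of type $\mu$ in the strip $e$, with bottom label $q$, contributes $(q-y_eq)\otimes\kappa_\mu$ to the analogous sum. It therefore suffices to find nonnegative integral 1-chains $c_\mu$ in the Cayley graph, with one edge for each tile of type $\mu$, such that
$$\sum_\mu\partial c_\mu\otimes\kappa_\mu=D.$$
Ignore positivity and the number of edges at first. The equation can then be solved track by track, and we solve it on mirror tracks by chains related by $a\mapsto a^{-1}$. Add translates of basic cycles until the chains are nonnegative, and then add each basic cycle once more. These chains are symmetric and independent of $j$.

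Now fix $j$ so large that many tiles of each type remain in each strip. For the index $\theta$ assigned to $\mu$, define $R_\theta$ to be the product of the heights of the remaining tiles of type $\mu$ in the main track. The relator $R_\theta W_\theta$ is a cycle which uses these tiles and a symmetric collection of others. The rest pair off into basic cycles. The resulting labelling is balanced, and the extra basic cycles make it ample.

For a single mirror pair the same argument applies, and needs no relations.
\end{proof}

We use the natural identification $H_2(K)=\ker(I\otimes_KI\to\Z K)$.

\begin{lem}\label{class}
For any family of tracks, the squares of a vertical labelling and those of a horizontal labelling have the same class. This class lies in $H_2(K)$.
\end{lem}

\begin{proof}
Let the sections be $\sigma$ and $\sigma'$, each extended trivially over the rest of the other's blocks. The $K$-valued function $\sigma'^{-1}\sigma$ gives a square at each crossing of two chosen leaves. Along a vertical leaf these squares stack to form the square of that leaf, and along a horizontal leaf they form a row. The orientations of the two strips may differ by a half-turn, but this does not change the class of a square. So the two classes agree.

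In the total $\partial$, the two ends of each gate arc with label $q\ne1$ cancel. What remains is a multiple of $1$ lying in $I$, and so is zero.
\end{proof}

\subsection{Plumbing}

Let $K,\iota,g_i,\beta$ be as in Proposition \ref{realize}. Take the storage tracks, and a mirror pair for each $g_i$. Let $F^{in}$ and $F^{out}$ be two copies of the disjoint union of their covers $F_\Sigma$. On $F^{in}$ we use the $K$-bundle $E^{in}$ given by $\iota$ and the $g_i$, with its vertical labelling. On $F^{out}$ we use the bundle $E^{out}$ obtained by composing with $\beta$, with its horizontal labelling.

Let $\z$ and $\z'$ be the two families of squares. They have the same class, by Lemma \ref{class}, the hypothesis on $H_2$, and the vanishing of $H_2(\Z)$. Ampleness provides cycles $\A$ and $\A'$, and Lemma \ref{squares} gives $\z+\A\to\z'+\A'$.

The \emph{kind} of a piece is the triple $(e,e',q)$ consisting of its two strips and its bottom left label. Fix a finite set $Z\subset K$, to be specified in Step 3. Add two copies of a move from Lemma \ref{squares}(b) for each kind which occurs, and for each kind with $q\in Z$. Now every kind with $q\in Z$ occurs, and no kind occurs exactly once.

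\medskip
\noindent\textit{Step 1: one leaf for each piece.}
Choose $\delta_1\gg\delta_2\gg\cdots>0$, one for each digit of the row address, so that the point at distance $\delta_i$ to the right of $p$ lies on $\ell$, with the same orientation. Let $\zeta_i\in H_1(F)$ be the class of this segment, closed up along $\ell$. Take each $\delta_i$ small in terms of its predecessors and the labelling. For any address $(w_i)$, the leaf at distance $\sum w_i\delta_i$ to the right of a chosen leaf is then marked, and the segment between them has class $\sum w_i\zeta_i$. To see this, slide each successive segment along $\ell$ to $p$.

Replace each chosen leaf by the leaves at the addresses of its pieces, and let the section change across them as the pieces dictate. The sum of label $\otimes$ class over the gate arcs changes, apart from label $1$, by
$$\pm\sum_i\Big(\sum_{w_i(s)=1}\partial s\Big)\otimes\zeta_i=0.$$
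So the labelling is still balanced. Do the same in $F^{out}$, using stack addresses. The pieces now match the chosen leaves of $F^{in}$ with those of $F^{out}$, and matched leaves have equal squares.

\medskip
\noindent\textit{Step 2: crossing the matched leaves.}
Each chosen leaf extends to a complete lift of $\ell$ or $\ell'$, which has a unique point over $p$. Cut off its ends by perpendicular leaves at a large generic distance $\rho$ from this point. The half-planes cut off are disjoint and lie in the regions $H_J$. Remove them.

Take a large integer $k\ge3$, and move all the data in $F^{out}$ by $f^{-k}$. Two matched leaves now have rectangular neighborhoods, reaching from one removed half-plane to the other, which are copies of the same rectangle
$$[-\rho\lambda^{-k},\rho\lambda^{-k}]\times[-\rho,\rho]$$
centered at $p$. For large $k$ these rectangles are embedded and disjoint. Identify each matched pair. Every boundary line of the resulting surface consists of a horizontal and a vertical ray, and we fill in the missing quadrant. The result is complete and locally isometric to $F$, so it is a cover of $F$.

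Let $D_0$ be the union in this cover of the blocks $B\subset F^{in}$ and $f^{-k}B'\subset F^{out}$. Every strip $e$ crosses every strip $e'$, so $D_0$ is connected. Extend each of the two bundles trivially over the other blocks. Away from the crossings, the sections define an isomorphism $E^{out}\to E^{in}$ over $D_0$. It extends over the crossings because matched squares are equal. On each curve of $\partial D_0$ it is multiplication by a constant label.

For $q\ne1$, the curves labelled $q$ consist of gate arcs. Join each corner to $p$ inside its rectangle. The total homology class of these curves is then the sum of the classes of the arcs labelled $q$, which is zero by balance.

\medskip
\noindent\textit{Step 3: parity.}
Put
$$\omega=\sum_{\gamma\subset\partial D_0}\spin(\gamma)\,\mathrm{label}(\gamma)\in(\Z/2)K.$$
Exchanging the partners of two pieces $s$ of the same kind reconnects $\partial D_0$ at each of the four corners. Each reconnection keeps the total tangent class and changes the number of curves by one. So the exchange adds $\partial s$ to $\omega$. To arrange that $\omega=0$, it therefore suffices to show that $u(\omega)=0$ for every function $u:K\to\Z/2$ which kills $\partial s$ for all pieces $s$.

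For such a function, the difference between its values on the two sides of a strip is constant along the strip. Call it $u_e$ or $u_{e'}$. Finitely many relations among the $y_e$ suffice to present $H_1(K;\Z/2)$, and each $x_{e'}$ is a word in the $y_e$. We take $Z$ to contain $1$ and the vertices of the corresponding paths from $1$ in the Cayley graph. Then there is a homomorphism $\bar u:K\to\Z/2$ with $\bar u(y_e)=u_e$ and $\bar u(x_{e'})=u_{e'}$. The function $u-\bar u$ agrees on the two sides of every strip, so it is constant on the labels of $\partial D_0$. Since $\spin(\partial D_0)=0$, we have $u(\omega)=\bar u(\omega)$.

Let $\gamma^{in}$ and $\gamma^{out}$ be multicurves in the copies of $Y$, dual to the double covers $\bar u(E^{in})$ and $\bar u(E^{out})$. The bundle isomorphism shows that $\gamma^{in}+\gamma^{out}$ is homologous mod 2 in $D_0$ to the sum of the boundary curves on which $\bar u=1$. Hence
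$$\bar u(\omega)=\spin(\gamma^{in})+\spin(\gamma^{out}).$$
On a storage track the two terms agree, by the hypothesis on $H_1$ and the invariance of the spin structure. The remaining tracks cancel in mirror pairs. So we may assume that $\omega=0$.

\medskip
\noindent\textit{Step 4: capping.}
A curve of $\partial D_0$ with label $q\ne1$ cuts off a half-open annulus, made of quadrants and simply connected parts of the regions $H_J$. In particular it is good. By Lemma \ref{cap}, the curves labelled $q$ bound a compact immersed surface. Replace their annuli by this surface, and let $D$ be the union of $D_0$ with all these caps. The bundle isomorphism extends as multiplication by $q$ on the cap for $q$, and as the identity outside $D$.

By Lemma \ref{block}(3), the translates of this entire operation by powers of $f$ involve disjoint sets, and we perform them all. To make this precise, add them one at a time. Each operation removes only half-planes and funnels. So it induces a covering map from the previous cover to the next, which is injective on each $\wt\Sigma$ and on the union of the copies of $D$ already built. The direct limit is a cover $F_\infty$ to which $f$ lifts. The translates of $D$ in $F_\infty$ are embedded and disjoint. The copies of $\wt\Sigma$ are embedded, and they meet only in the identified rectangles.

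\subsection{The finite cover}

The mapping torus $X$ of $f$ on $F_\infty$ covers $M$. For each track, the graph of its time function gives two embedded surfaces $\Sigma^{in}$ and $\Sigma^{out}$ in $X$. Over $D$, the former have time at most $1/2$ and the latter have time at least $k-1/2$. So all these surfaces are disjoint.

Let $Y^{in},Y^{out}\subset D$ be the supports of the two bundles. The compact set
$$U=\big(Y^{in}\times[0,k/2]\big)\cup\big(D\times\{k/2\}\big)\cup\big(Y^{out}\times[k/2,k]\big)$$
embeds in $X$, and meets the surfaces only at times $0$ and $k$. Cut $X$ along the surfaces. The result carries a $K$-bundle which is trivialized outside $U$: use $E^{in}$ on the lower part of $U$ and $E^{out}$ on the upper part, and glue them by our isomorphism.

Reglue the lower side of each $\Sigma^{out}$ to the upper side of $\Sigma^{in}$, calling the resulting surface $\Sigma$, and reglue the two remaining sides to each other. This is again a cover of $M$. Since $\Gamma$ is LERF \cite{Ag}, a compact neighborhood of the union of $U$ and the surfaces $\Sigma$ embeds in a connected finite cover $N$ of $M$ \cite{Sc}. Let $\phi\in H^1(N)$ be the class of the fibration, and let $\psi$ be dual to the storage surfaces $\Sigma$, co-oriented by the flow.

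On $N$ cut along all the $\Sigma$, take the $Q_n$-bundle with holonomy $\tau^\phi$. The time coordinate trivializes it near $U$, and we modify it along $U$ by the $K$-bundle above. On the two sides of a surface $\Sigma$, the holonomies agree off $Y$, and on $Y$ they differ by $\beta$. The relations of $Q_n$ allow us to reglue these sides so that a loop running once along $U$, off the supports, has holonomy $\tau^n$ for a storage track and $\tau^k$ for the others.

We obtain a homomorphism $\pi_1N\to Q_n$, in which the exponent sum of $\tau$ is $\phi+(n-k)\psi$. Loops in $D_0$ just below time $k/2$ give all of $K$, since $D_0-Y^{in}$ is connected. A loop running once around a track, outside $Y$, gives $\tau$. So the homomorphism is onto.

The oriented sum of the fiber with $n-k$ copies of the storage surfaces is transverse to the flow and meets every orbit. It is a fiber for $\phi+(n-k)\psi$, and it has $|\chi|\le(2h+C)n+C_N$. This proves Proposition \ref{realize}.\qed

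\section{Proof of Theorem \ref{main}}

\subsection{Outline}

Fix a cell group $\Pi$ from Proposition \ref{realize}. We first write a program which counts through $n$-tuples of permutation representations of $\Pi$, changing boundedly many values at each step. We then express its step as an automorphism $\beta$. Because the changes are bounded, $\beta$ satisfies the homological hypothesis. Finally we use a run of the program to build a cover of $N$ containing the required surface.

Permutations act on the right. Let $\wt A(X)$ be the nontrivial double cover of the alternating group on $X$. We identify each 3-cycle with its lift of order three. If $|X|\ge8$, then $H_1$ and $H_2$ of $\wt A(X)$ vanish.

\subsection{Building a counter}

Let $d$ and $n$ be large and odd. A \emph{cell} is a homomorphism $\Pi\to\wt A(\Z/d)$. A \emph{configuration} consists of cells indexed by $\Z/n$, a \emph{position} in $\Z/n$ which selects the current cell, a fixed number of \emph{pointers} in $\Z/d$, and one of finitely many \emph{states}. A \emph{program} assigns to each state, other than the halting state, one of these instructions:
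\begin{itemize}
\item Add $\pm1$ to a pointer or to the position.
\item \emph{Write}: multiply each generator of the current cell by a specified word in 3-cycles on the pointers. This is allowed only if these 3-cycles are defined and the result is a cell.
\item Test whether a specified write is allowed, whether a pointer or the position is zero, or whether a specified word in the current cell takes one pointer to another.
\end{itemize}
The program also specifies the next state. This differs from the present one, and may depend on the outcome of a test.

\begin{lem}\label{counter}
There is a program, independent of $d$ and $n$, which from a suitable configuration halts after at least $(d!/2)^{2hn}$ steps.
\end{lem}

\begin{proof}
Here ``bounded'' means independently of $d$ and $n$. By scanning $\Z/d$, a program can evaluate fixed words, and can place pointers on the support of such a word if that support is bounded.

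Call the permutation $R_\theta[u_\theta,\alpha_\theta]$ the \emph{defect} of index $\theta$. If it has bounded support, the relation of index $\theta$ can be satisfied with $a_\theta,b_\theta,a'_\theta,b'_\theta$ of bounded support. Indeed, each element of an alternating group of degree at least five is a commutator \cite{Or}, and so is the central element of its double cover. The program can find such values by trying finitely many writes. We may therefore change the other generators by even permutations of bounded support, as long as the defects stay bounded. Each such write changes each defect on a bounded set.

We keep every $\alpha_\theta$ a $d$-cycle, and \emph{repair} a defect as follows. Dropping the index, write $[u,\alpha]=\alpha_1\alpha_2^{-1}$, with $\alpha_1=u\alpha u^{-1}$ and $\alpha_2=\alpha$. For a transposition $\varsigma$, the moves
$$(u,\alpha)\mapsto(\varsigma u,\alpha),\qquad (u,\alpha)\mapsto(u\varsigma,\varsigma\alpha\varsigma)$$
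conjugate one $\alpha_i$ by $\varsigma$ and fix the other. Each changes the commutator on at most four points.

A bounded defect is removed by inserting boundedly many 3-cycles $\sigma$ between $\alpha_1$ and $\alpha_2^{-1}$. The product of a $d$-cycle with exactly one of $\sigma^{\pm1}$ is a $d$-cycle. So either one factor absorbs $\sigma$, or both absorb $\sigma^{-1}$, which has the same effect. Absorbing a 3-cycle exchanges two adjacent intervals in the cyclic order. Do this by adjacent transpositions, moving the points of one interval across the other, one point at a time. This needs boundedly many pointers, and each intermediate cycle differs from the original on a bounded set. To keep $u$ even, perform the moves in pairs, and omit the last if their number is odd. The repaired defect moves at most four points.

Whenever we change some $s_i$, we repair the defect of index $0$. After that change, and after each write in that repair, we repair all the defects of positive index. These repairs do not affect one another or the defect of index $0$. So all defects stay bounded.

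The usual algorithm for the lexicographic successor of a permutation uses transpositions and boundedly many pointers. Performing these transpositions in pairs, we can advance $s_i$ cyclically through all even permutations. Use the $2hn$ permutations $s_i$ in the $n$ cells as the digits of an odometer, and halt when it overflows. Start with all $s_i=1$; the repair procedure shows that suitable initial values of the other generators exist.
\end{proof}

\subsection{Encoding the counter as an automorphism}

We make the program reversible by touring its configuration tree, as in \cite{LMT}. Join each configuration to its successor. The component $\mathcal T$ containing our run is a finite tree with one halting configuration. Color each edge by its ordered pair of states. The instructions are injective, so the edges of one color are disjoint and define an involution. The product of these involutions permutes the vertices of $\mathcal T$ cyclically, as does any product of all the edge transpositions of a tree.

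We now present the cells one at a time. Let $L\geq1$. A \emph{situation} consists of one cell and a \emph{head}. The head records the state, the pointers, the position, a \emph{clock} in $\Z/n$, a \emph{flag} in $\Z/(2L+1)$, and a \emph{lap}, which is either a color or one extra value. We also allow an idle state, which occurs in no color. The \emph{step} acts as follows.
\begin{itemize}
\item If the lap is a color which does not change the position, apply its involution when the clock equals the position.
\item If the lap is a color which changes the position, apply its involution when the clock is $0$.
\item If the lap has the extra value, the clock is $0$, and the state is halting, add one to the flag.
\end{itemize}
Then advance the clock, and advance the lap cyclically if the clock returns to $0$. The step is a bijection on situations.

Let $\Omega_0$ be a fixed set of at least eight points, containing the states and laps, and put
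$$\Omega=\{*,*'\}\sqcup\Omega_0\sqcup\Z/d\sqcup\Z/n\sqcup\Z/(2L+1).$$
Let $c\in\wt A(\Omega)$ lift the permutation which adds one on each of the last three sets. An \emph{entry} is a coordinate of the head, a point of $\Omega_0$, or one of the three zeros. In the product of the groups $\wt A(\Omega)$ over all $d,n,L$ and all situations, let $K_0$ be generated by $c$, the 3-cycles $(*\,*'\,\nu)$ for the entries $\nu$, and the image of the homomorphism $\iota$ given by the cell. We take the $g_i$ to be $c$ and these 3-cycles, and write $z$ for the 3-cycle of the flag.

\begin{lem}\label{auto}
Composition with the step defines an automorphism $\beta$ of $K_0$, which acts trivially on $H_1$ and $H_2$.
\end{lem}

\begin{proof}
A \emph{name} is an entry followed by a word in $c$ and the generators of $\Pi$. In each situation it denotes a point of $\Omega-\{*,*'\}$. The 3-cycles $(*\,*'\,\nu)$, for all names $\nu$, generate a normal subgroup $K_1$ of $K_0$.

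Take a finite set of names containing the entries, and sort the situations by the pattern of coincidences among these names. For each pattern, the 3-cycles generate the group $\wt A$ of the named points together with $*$ and $*'$. Different patterns give maps to alternating groups with different kernels. So by Hall's lemma \cite{Ha}, the 3-cycles generate the full product of these alternating groups over the patterns. The double covers are perfect, so the same holds for them. Thus $K_1$ is a directed union of finite products of groups $\wt A$, and $H_1(K_1)=H_2(K_1)=0$.

The pattern of a suitable finite set of names determines what the step does. This includes whether a write is allowed, because the new value of a relator is a fixed product of 3-cycles on names. The new entries are named points, and the generators of the cell are multiplied by words in 3-cycles on named points, in a way depending only on the pattern. By the previous paragraph, $\beta$ multiplies each generator of $K_0$ by an element of $K_1$. The same is true for the inverse step. So $\beta$ is an automorphism inducing the identity on $K_0/K_1$. Finally, $K_0\to K_0/K_1$ is an isomorphism on $H_1$ and $H_2$, by the Hochschild--Serre spectral sequence.
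\end{proof}

\begin{lem}\label{run}
If $k$ is coprime to $n$, there are transitive actions $\rho_j$ of $K_0$ on $\Omega$, for $j\in\Z$, such that:
\begin{enumerate}
\item $\rho_{j+n}\iota=\rho_j\beta\iota$ and $\rho_{j+k}(g_i)=\rho_j\beta(g_i)$.
\item For all $j$ in an interval of length at least $(d!/2)^{2hn}$, every generator except $c$ fixes the nonzero points of $\Z/(2L+1)$.
\item For arbitrarily large $j$, the permutation $\rho_j(z)$ takes $L\in\Z/(2L+1)$ to $*$.
\end{enumerate}
\end{lem}

\begin{proof}
Form a bi-infinite sequence of situations in which the step at time $j$ produces the cell at time $j+n$ and the head at time $j+k$. Let $\rho_j$ be evaluation at the $j$th situation. This gives (1).

Make the heads idle, with flag $0$, except at times divisible by $k$. The active head meets the $n$ cells in cyclic order, and we number them according to its clock. Start from a configuration in $\mathcal T$. Each round of laps applies the product of the involutions. So the flag advances once in every $|\mathcal T|$ rounds. Now (2) holds while the flag is $0$, and (3) holds while it is $L$.
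\end{proof}

We call the interval in (2) \emph{quiet}.

\subsection{Constructing the surface}

Let $K=K_0*\langle x,y\rangle$. Add $x$ and $y$ to the $g_i$, and extend $\beta$ by
$$\beta(x)=x,\qquad\beta(y)=(zx)^{-1}y(zx).$$
Proposition \ref{realize} gives $N$ and $k$. Fix a large odd $n\ge k$ coprime to $k$. Let $\xi$ be the resulting fibered class, and let $-\chi_n$ be the Euler characteristic of its fiber. The two new relations of $Q_n$ say that $x$ commutes with $\tau^k$, and that $y$ commutes with $zx\tau^k$.

Let $Q_n$ act on $\Omega\times\Z$ by
$$(\nu,j)\tau=(\nu,j+1),\qquad(\nu,j)g=(\nu\rho_j(g),j)\quad(g\in K_0).$$
Let $y$ act trivially. Let $x$ exchange $(*,j)$ with $(L,j-k)$ for every $j$, and fix all other points. This is a transitive action, so it defines an infinite connected cover $\wh N$ of $N$.

Define $H(\nu,j)=j+k|\nu|/L$ for $\nu\in\Z/(2L+1)$, where $|\nu|$ is the distance to $0$, and $H(\nu,j)=j$ otherwise. Then $x$ and $y$ preserve $H$, and $\tau$ increases it by one. At quiet times, the generators of $K_0$ change it by at most $k/L$.

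We interpolate $H$ to a smooth function. Write $\wh N$ as the quotient of $(\Omega\times\Z)\times\HH^3$ by $(w\gamma,v)\sim(w,\gamma v)$. Let $\varphi:\HH^3\to\R$ lift the fibration $\xi$. Choose a compactly supported smooth function $b$ whose translates under $\pi_1N$ sum to one. The formula
$$\Phi(w,v)=\varphi(v)+\sum_{\gamma\in\pi_1N}b(\gamma^{-1}v)\big(H(w\gamma)-\xi(\gamma)\big)$$
defines a proper function on $\wh N$, with Lipschitz constant independent of $d$.

For $v$ in a bounded fundamental domain $\Delta$, only finitely many $\gamma$ contribute. Suppose that the time of $w$ is quiet, and not within a bounded distance of the ends of the quiet interval. For these $\gamma$ we then have
\begin{equation}\label{error}
H(w\gamma)-H(w)-\xi(\gamma)=O(1/L),
\end{equation}
with a constant independent of $L$ and $d$. Hence $|d\Phi-d\varphi|=O(1/L)$ on $\{w\}\times\Delta$. Take a smooth model of the pseudo-Anosov suspension flow of $\xi$ \cite{GK}, and fix $L$ so large that $\Phi$ increases strictly along this flow at such points. From now on, implied constants may depend on everything except $d$.

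There is thus an interval $\mathcal J$ with integer endpoints, of length at least $(d!/2)^{2hn}-O(1)$, over which $\Phi$ is a proper submersion with levels transverse to the flow. Let $S\times\mathcal J$ be a component of $\Phi^{-1}(\mathcal J)$. A closed immersed surface transverse to a pseudo-Anosov suspension flow is $\pi_1$-injective and has negative Euler characteristic \cite{CLR,Fe}. So $G=\pi_1S$ is a surface subgroup of $\Gamma$.

\begin{lem}\label{genus}
We have $|\chi(S)|\le d\chi_n+O(1)$. At each integer level, every point of $S$ lies on an essential loop of length $O(d)$.
\end{lem}

\begin{proof}
An integer level meets the sets $\{(\nu,j)\}\times\Delta$ for only boundedly many $j$. The errors \eqref{error} take finitely many values, so its intersections with these sets have finitely many forms. Each component therefore has bounded geometry and area $O(d)$, and so has diameter $O(d)$. This gives the second statement.

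For each $j$, the errors vanish for all but $O(1)$ points $\nu$. Comparing integrals of curvature with those on $|\Omega|$ copies of the fiber, we find that the whole level has Euler characteristic $-|\Omega|\chi_n+O(1)$. Since $|\Omega|=d+O(1)$, the first statement follows.
\end{proof}

\begin{lem}
The group $G$ is quasi-Fuchsian.
\end{lem}

\begin{proof}
Choose a time $j$ as in Lemma \ref{run}(3), far from $\mathcal J$. The element $zx\tau^k$ fixes $w_0=(L,j)$, since
$$(L,j)\mapsto(*,j)\mapsto(L,j-k)\mapsto(L,j).$$
So the action of $Q_n$ lifts to $(\Omega\times\Z)\times\Z$, where $y$ adds one to the last coordinate over $w_0$, and no generator changes that coordinate otherwise.

This lift defines a homomorphism from $\pi_1\wh N$, the stabilizer of $w_0$, to $\Z$. It is nonzero, because $\pi_1N\to Q_n$ is onto and $y$ fixes $w_0$. It vanishes on loops which stay far from $w_0$, and hence on $G$. So $G$ has infinite index in $\pi_1\wh N$, and Lemma \ref{qf} applies.
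\end{proof}

Lift $\Phi$ and $S\times\mathcal J$ to $\HH^3/G$. Lemmas \ref{thick} and \ref{genus} give
$$\log t(G)\ge(2hn-o(1))\,d\log d\qquad\text{as }d\to\infty.$$
Given a large $g$, Lemma \ref{genus} lets us choose an odd $d=2g/\chi_n+O(1)$ for which $S$ has genus at most $g$. Therefore
$$\liminf_{g\to\infty}\frac{\log T_M(g)}{g\log g}\ge\frac{4hn}{\chi_n}\ge\frac{4hn}{(2h+C)n+C_N}.$$
Let $n\to\infty$, and then $h\to\infty$. The right side tends to $2$. Together with Proposition \ref{upper}, this proves Theorem \ref{main}.\qed

\end{document}
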